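\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\mathfrak a}
\newcommand{\lk}{\mathfrak k}
\newcommand{\lm}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\lr}{\mathfrak r}
\newcommand{\ls}{\mathfrak s}
\newcommand{\Lel}[1]{\mathsf{#1}}
\newcommand{\Pg}{\mathcal P_{\g}}
\newcommand{\dP}{d_{\mathcal P}}
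\newcommand{\bR}{\mathbb R}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{center}
  \LARGE\bfseries Necessary and sufficient conditions\\
  for multi-moment maps
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  For each $r\geqslant2$ we characterise the connected Lie groups whose
  actions preserving a closed $r$-form always have multi-moment maps,
  and we decide when these maps are unique.  For four-forms we prove
  that the sufficient condition of Madsen and Swann, the vanishing of
  the third and fourth Lie algebra Betti numbers, is also necessary.
  The analogous statement is false in every other degree
  $r\geqslant3$.  We give a structural description of all
  $(3,4)$-trivial algebras, derived from a formula for the degrees in
  which an arbitrary Lie algebra has cohomology.  Examples show that,
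  contrary to earlier statements, the Betti number conditions do not
  imply uniqueness in any degree $r\geqslant3$.
\end{abstract}

\begin{center}
  \begin{minipage}{0.8\linewidth}
    \small\tableofcontents
  \end{minipage}
\end{center}

\section{Introduction}

In symplectic geometry, a moment map can often be obtained from
properties of the symmetry group alone.  If the first two cohomology
groups of its Lie algebra vanish, then every symplectic action has
exactly one equivariant moment map.  Madsen and Swann \cite{MS3,MS}
found a counterpart of the moment map for actions preserving a closed
form of any degree~$r$.  These multi-moment maps are useful in the
study of special holonomy, where $r$ is three or four.  The main
algebraic result of \cite{MS}, Theorem~3.14 there, provides a
multi-moment map whenever the group is \emph{$(r-1,r)$-trivial}, that
is, whenever its Lie algebra $\g$ has $b_{r-1}(\g)=0=b_r(\g)$.  It also
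asserts that this map is unique.  The same paper describes those
$(3,4)$-trivial algebras whose derived algebra has codimension at most
two.  It obtains this bound on the codimension under additional
hypotheses, and from classification tables in dimensions up to six.

The obstruction theory has since been developed in the wider setting of
the homotopy moment maps of Callies, Fr\'egier, Rogers and Zambon
\cite{CFRZ}, notably by Ryvkin and Wurzbacher \cite{RW}.  Closest to
the present work are the results of Herman \cite{Herman}, who gave
sufficient conditions for equivariance and uniqueness in terms of
cohomology with coefficients, and their extension by Mammadova and
Ryvkin \cite{MR}.  To our knowledge, neither a converse to the theorem
of Madsen and Swann for $r\geqslant3$ nor a description of all
$(3,4)$-trivial algebras has been given.

This article supplies both.  Its principal result,
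Theorem~\ref{thm:four}, is that the following three properties of a
non-trivial connected Lie group are equivalent: every action preserving
a closed four-form has a multi-moment map; the group is
$(3,4)$-trivial; its Lie algebra $\g$ is solvable, with derived algebra
$\g'$ of codimension at most two and $H^j(\g')^{\g}=0$ for
$1\leqslant j\leqslant4$.

We begin in Section~\ref{sec:maps} with forms of arbitrary degree.  We
show that multi-moment maps always exist precisely when
$b_{r-1}(\g)=0$ and each class in $H^r(\g)$ has a bi-invariant
representative.  They are then unique precisely when that
representative is unique.  Section~\ref{sec:cohomology} is algebraic.
It reduces the vanishing of any one Betti number of any Lie algebra to
conditions on a nilpotent ideal.  One consequence is that $b_k(\g)=0$
forces $b_1(\g)\leqslant k-1$, which is optimal and for $k=3$ is the
missing codimension bound.  The converse theorem for four-forms is
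proved in Section~\ref{sec:four}, where we also see that two and four
are the only degrees with such a converse.  Lastly,
Section~\ref{sec:unique} shows that the uniqueness assertions of
\cite{MS3,MS} need an extra hypothesis.  For four-forms they fail
already for a group of dimension five.

Lie algebras and their modules will be real and of finite dimension,
and Lie groups and manifolds will be connected.  Numbered statements in
\cite{MS3,MS,Herman} are cited from the arXiv versions.

\section{Multi-moment maps and invariant forms}
\label{sec:maps}

Fix $r\geqslant2$ and a Lie group $G$ with Lie algebra $\g$.  We first
recall the definitions of \cite{MS}, in order to fix signs.

\subsection{Lie kernels}

Define $L\colon\Lambda^s\g\to\Lambda^{s-1}\g$ by
\[
  L(\Lel X_1\wedge\dots\wedge\Lel X_s)
  =\sum_{i<j}(-1)^{i+j}[\Lel X_i,\Lel X_j]\wedge\Lel X_1\wedge\dots
  \widehat{\Lel X_i}\dots\widehat{\Lel X_j}\dots\wedge\Lel X_s .
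\]
Its transpose $d$ is the exterior derivative of left-invariant forms on
$G$.  We write $Z^k(\g)$ and $B^k(\g)$ for the closed and the exact
elements of $\Lambda^k\g^*$, and $b_k(\g)$ for the dimension of
$H^k(\g)=Z^k(\g)/B^k(\g)$.  The actions of $\Lel X\in\g$ on forms and
on multi-vectors are
\begin{equation}
  \label{eq:action}
  \Lel X\cdot\gamma=\Lel X\hook d\gamma+d(\Lel X\hook\gamma),\qquad
  \Lel X\cdot\Lel q=-L(\Lel X\wedge\Lel q)-\Lel X\wedge L(\Lel q).
\end{equation}
The elements of
\[
  I^k(\g)=(\Lambda^k\g^*)^{\g}
\]
will be called \emph{invariant}.  They are the bi-invariant forms on
$G$.  For dual bases $\Lel E_i$ and $e_i$ one has
$2d\gamma=\sum_ie_i\wedge(\Lel E_i\cdot\gamma)$, so invariant forms are
closed.  Hence, by \eqref{eq:action}, a form $\gamma$ is invariant if
and only if $\gamma$ and all the contractions $\Lel X\hook\gamma$ are
closed.

The \emph{Lie kernel} is
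$\Pg=\ker(L\colon\Lambda^{r-1}\g\to\Lambda^{r-2}\g)$.  Its annihilator
is $B^{r-1}(\g)$, so $\Pg^*=\Lambda^{r-1}\g^*/B^{r-1}(\g)$.  Thus $d$
induces an equivariant surjection
\[
  \dP\colon\Pg^*\to B^r(\g),\qquad
  (\dP\xi)(\Lel q)=\inp\xi{L(\Lel q)},
\]
whose kernel is $H^{r-1}(\g)$.

A \emph{closed geometry of degree $r$} is a manifold $M$ with a closed
$r$-form $\alpha$.  Suppose $G$ acts on $M$ preserving $\alpha$.  To
$\Lel X\in\g$ we associate the vector field
$X_x=\frac d{dt}\big|_{0}\exp(-t\Lel X)x$.  This assignment preserves
brackets, and it extends to send $\Lel q\in\Lambda^s\g$ to a
multi-vector field $q$.  Contraction with $q$ fills the first $s$
arguments of a form.  The extended Cartan formula of \cite{MS} gives
\begin{equation}
  \label{eq:Cartan}
  d(q\hook\alpha)=(-1)^sL(q)\hook\alpha .
\end{equation}
With our conventions this follows by induction on $s$ from
\eqref{eq:action} and the identity
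$d((q\wedge Y)\hook\alpha)=(\mathcal L_Yq)\hook\alpha-Y\hook
d(q\hook\alpha)$.

\begin{definition}
  A \emph{potential} for the action is a map $\nu\colon M\to\Pg^*$ with
  $d\inp\nu{\Lel p}=p\hook\alpha$ for every $\Lel p\in\Pg$.  An
  equivariant potential is called a \emph{multi-moment map}.
\end{definition}

\subsection{Existence for a single action}

Following \cite{MS}, define $\Psi\colon M\to\Lambda^r\g^*$ by
$\inp{\Psi(x)}{\Lel q}=(-1)^r\alpha(q)_x$.  The case $s=r+1$ of
\eqref{eq:Cartan} says that each $\Psi(x)$ is closed, and the case
$s=r$ reads
\begin{equation}
  \label{eq:dPsi}
  d\inp\Psi{\Lel q}=L(q)\hook\alpha .
\end{equation}
So $\Psi$ is constant on $\ker L$, and the class $[\Psi]\in H^r(\g)$
does not depend on $x$.  This class obstructs homotopy moment maps
\cite{CFRZ,RW}.  For multi-moment maps it need not vanish.  What
matters is whether it has a suitable representative.

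If $\nu$ is a potential, then \eqref{eq:dPsi} shows that
\[
  \gamma_\nu=\Psi-\dP\nu
\]
is constant on $M$.  It is therefore a single form in the class
$[\Psi]$.

\begin{proposition}
  \label{prop:single}
  An action of $G$ preserving a closed geometry $(M,\alpha)$ of degree
  $r$ has a multi-moment map if and only if
  \begin{enumerate}
  \item $p\hook\alpha$ is exact for each $\Lel p\in\Pg$, and
  \item $[\Psi]$ contains a form $\gamma$ such that
    $\Lel X\hook\gamma\in B^{r-1}(\g)$ for each $\Lel X\in\g$.
  \end{enumerate}
  If $b_{r-1}(\g)=0$, then \textup{(i)} always holds, and
  $\nu\mapsto\gamma_\nu$ is a bijection from the set of multi-moment
  maps to the set of invariant forms in $[\Psi]$.
\end{proposition}

\begin{proof}
  Condition (i) is equivalent to the existence of a potential $\nu$.
  The other potentials are then $\nu+\xi$ with $\xi\in\Pg^*$ constant.
  Since $\gamma_{\nu+\xi}=\gamma_\nu-\dP\xi$, every form in $[\Psi]$
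  arises from some potential.

  As $G$ is connected, $\nu$ is equivariant if and only if
  $X\inp\nu{\Lel p}=\inp\nu{\Lel X\cdot\Lel p}$ for all $\Lel X\in\g$
  and $\Lel p\in\Pg$.  Now
  $X\inp\nu{\Lel p}=\alpha(p\wedge X)=-\inp\Psi{\Lel X\wedge\Lel p}$,
  whilst \eqref{eq:action} gives
  $\Lel X\cdot\Lel p=-L(\Lel X\wedge\Lel p)$.  Therefore
  \[
    X\inp\nu{\Lel p}-\inp\nu{\Lel X\cdot\Lel p}
    =-\gamma_\nu(\Lel X\wedge\Lel p).
  \]
  So $\nu$ is equivariant exactly when each $\Lel X\hook\gamma_\nu$
  annihilates $\Pg$, that is, lies in $B^{r-1}(\g)$.  This proves the
  first statement.

  Suppose $b_{r-1}(\g)=0$.  Then $\Pg=L(\Lambda^r\g)$, so (i) follows
  from \eqref{eq:dPsi}.  Also $\dP$ is injective, so
  $\nu\mapsto\gamma_\nu$ is a bijection from the potentials to
  $[\Psi]$.  Finally, closed $(r-1)$-forms are exact, so a closed
  $r$-form has exact contractions if and only if it is invariant.
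\end{proof}

In general two multi-moment maps differ by an element of $(\Pg^*)^G$,
as observed by Herman \cite[Proposition~7.3]{Herman}.  When
$b_{r-1}(\g)=0$, the map $\dP$ identifies this space with
$I^r(\g)\cap B^r(\g)$.

\subsection{Existence for all actions}

We now ask for conditions that involve only the group.

\begin{definition}
  The group $G$ is \emph{$r$-Hamiltonian} if every action of $G$
  preserving a closed geometry of degree $r$ has a multi-moment map.
\end{definition}

\begin{theorem}
  \label{thm:all}
  A Lie group $G$ is $r$-Hamiltonian if and only if $b_{r-1}(\g)=0$ and
  the natural map $I^r(\g)\to H^r(\g)$ is surjective.  In this case the
  multi-moment maps of any one action form an affine space modelled on
  the kernel of $I^r(\g)\to H^r(\g)$.  In particular, they are unique
  if and only if this map is an isomorphism.

  If $G$ is not $r$-Hamiltonian, then existence fails already for a
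  free proper action preserving a closed $r$-form $\alpha$ that is
  non-degenerate, in the sense that $v\hook\alpha\ne0$ for all
  $v\ne0$.
\end{theorem}

\begin{proof}
  Sufficiency and the description of the set of multi-moment maps
  follow from Proposition~\ref{prop:single}.  For necessity we let $G$
  act by left translations in two examples $(N,\alpha_0)$.

  If $b_{r-1}(\g)\ne0$, choose $\beta\in Z^{r-1}(\g)$ that is not
  exact.  Then $\beta(\Lel p)\ne0$ for some $\Lel p\in\Pg$.  Put
  $N=G\times S^1$ and $\alpha_0=\beta\wedge\theta$, where $\beta$ is
  regarded as a left-invariant form and $\theta$ is the angular form of
  the circle.  The restriction of $p\hook\alpha_0$ to
  $\{e\}\times S^1$ is $(-1)^{r-1}\beta(\Lel p)\theta$.  This is not
  exact, so there is no potential.

  If $b_{r-1}(\g)=0$ and $\gamma\in Z^r(\g)$ is not cohomologous to an
  invariant form, put $N=G$ and let $\alpha_0$ be the left-invariant
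  form $\gamma$.  Then $\Psi(e)=\gamma$, and
  Proposition~\ref{prop:single} shows that there is no multi-moment
  map.

  In both cases $\dim N\geqslant r$.  Let
  $\pi\colon M=\Lambda^{r-1}T^*N\to N$ be the projection, let $\tau$ be
  the tautological $(r-1)$-form on $M$, and set
  $\alpha=d\tau+\pi^*\alpha_0$.  The lifted action of $G$ is free and
  proper and preserves $\alpha$.  In standard local coordinates
  $\alpha=\sum_Jdy_J\wedge dx^J+\pi^*\alpha_0$.  If $\pi_*v\ne0$, then
  $v\hook\alpha$ has a non-zero term involving some $dy_J$.  If
  $v\ne0$ is vertical, then $v\hook\alpha=\sum_Jdy_J(v)\,dx^J\ne0$.  So
  $\alpha$ is non-degenerate.  The zero section is preserved by $G$,
  and $\alpha$ restricts to $\alpha_0$ there.  A multi-moment map on
  $M$ would thus restrict to one on $N$.
\end{proof}

\section{Vanishing of Lie algebra Betti numbers}
\label{sec:cohomology}

To use Theorem~\ref{thm:all} we need to know what the vanishing of a
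single Betti number says about a Lie algebra.

\subsection{Degrees with non-zero cohomology}

If $\lk$ is an ideal of $\g$, then $\g$ acts on $H^*(\lk)$, and $\lk$
itself acts trivially by \eqref{eq:action}.  Put
\[
  \Sigma(\g)=\{\,k:b_k(\g)\ne0\,\},\qquad
  \Sigma_{\g}(\lk)=\{\,j:H^j(\lk)^{\g}\ne0\,\}.
\]
Both sets contain $0$.  For sets of integers we write
$S+T=\{s+t:s\in S,\ t\in T\}$.  We state the general result now and
prove it at the end of this subsection.

\begin{theorem}
  \label{thm:degrees}
  Let $\lk$ be an ideal of $\g$ such that $\g/\lk=\ls\oplus\lm$, with
  $\ls$ semi-simple, possibly zero, and $\lm$ nilpotent of dimension
  $m$.  Then
  \[
    \Sigma(\g)=\Sigma(\ls)+\{0,1,\dots,m\}+\Sigma_{\g}(\lk).
  \]
\end{theorem}

For nilpotent $\g$ and $\lk=0$ this is contained in work of Dixmier
\cite{Dixmier}, whose method of induction we follow.  Madsen and Swann
\cite[Theorem~5.3 and Proposition~5.7]{MS} treated degrees three and
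four for Abelian quotients of dimension one or two.  The related
question of when $\g$ has the same cohomology as its largest nilpotent
quotient is studied by Larsen and Lunts \cite{LL}.

We may always take $\lk=\g'$, for which $\ls=0$ and $m=b_1(\g)$.  More
generally we may take the kernel of any nilpotent quotient.  Since
$0\in\Sigma_{\g}(\lk)$, this gives the following.

\begin{corollary}
  \label{cor:single}
  A Lie algebra $\g$ has $b_k(\g)=0$ if and only if $H^j(\g')^{\g}=0$
  for $k-b_1(\g)\leqslant j\leqslant k$.  If $b_k(\g)=0$, then every
  nilpotent quotient of $\g$ has dimension at most $k-1$.  In
  particular $b_1(\g)\leqslant k-1$. \qed
\end{corollary}

Another choice is $\n=[\g,\lr]$, where $\lr$ is the solvable radical.
This ideal is nilpotent \cite{Jacobson}, and the Levi decomposition
gives $\g/\n\cong(\g/\lr)\oplus\bR^{b_1(\g)}$.  We thus obtain a
description of the $(r-1,r)$-trivial algebras for every $r$.

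\begin{corollary}
  \label{cor:general}
  A Lie algebra $\g$ is $(r-1,r)$-trivial if and only if
  $H^j(\n)^{\g}=0$ whenever $r-1-b_1(\g)\leqslant i+j\leqslant r$ for
  some $i\in\Sigma(\g/\lr)$. \qed
\end{corollary}

These statements cannot be improved, as the next result shows.

\begin{proposition}
  Fix $m\geqslant1$.  As $\g$ runs through the Lie algebras whose
  largest nilpotent quotient has dimension $m$, the sets $\Sigma(\g)$
  that occur are exactly the sets $S+\{0,\dots,m\}$, where $S$ is a
  finite subset of $\{0,2,3,\dots\}$ containing $0$.  Each occurs for a
  solvable algebra with $b_1(\g)=m$.
\end{proposition}

\begin{proof}
  Let $\lk$ be the final term of the lower central series of $\g$.
  Then $[\g,\lk]=\lk$, so $H^1(\lk)^{\g}=0$, and
  Theorem~\ref{thm:degrees} shows that $\Sigma(\g)$ has the given form.

  Conversely, given $S$, form a list consisting of the number $-1$
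  together with a block of $s-1$ positive numbers of sum $1$ for each
  non-zero $s\in S$.  For a generic choice of the blocks, a collection
  of positive entries has sum $1$ only if it is one whole block.  The
  lengths of the sublists with sum zero are then precisely the elements
  of $S$.  Let $\Lel A$ act diagonally on an Abelian algebra $\lk$ with
  this list of eigenvalues, and put
  $\g=(\bR\Lel A\ltimes\lk)\oplus\bR^{m-1}$.  Then
  $\lk=\g'=[\g,\lk]$ has codimension $m$, and $\Sigma_{\g}(\lk)=S$.
\end{proof}

The proof of Theorem~\ref{thm:degrees} rests on Dixmier's exact
sequence \cite{Dixmier}, which we need in an equivariant form.

\begin{lemma}
  \label{lem:Dixmier}
  Let $\lk\subset\h$ be ideals of $\g$ such that $\lk$ has codimension
  one in $\h$ and $[\g,\h]\subset\lk$.  Choose
  $\Lel A\in\h\setminus\lk$, and define $\vartheta\in\h^*$ by
  $\vartheta(\lk)=0$ and $\vartheta(\Lel A)=1$.  Then there is an exact
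  sequence of $\g$-modules
  \[
    H^{j-1}(\lk)\xrightarrow{\ \Lel A\ }H^{j-1}(\lk)
    \xrightarrow{\ \vartheta\wedge\ }H^j(\h)\longrightarrow
    H^j(\lk)\xrightarrow{\ \Lel A\ }H^j(\lk).
  \]
\end{lemma}

\begin{proof}
  The form $\vartheta$ is closed and fixed by $\g$.  Restriction
  $\Lambda^*\h^*\to\Lambda^*\lk^*$ is a surjection of complexes of
  $\g$-modules.  Its kernel consists of the multiples of $\vartheta$,
  and is thus a copy of $(\Lambda^*\lk^*,-d)$ shifted by one degree.
  If a closed form $\eta$ on $\lk$ is extended to $\h$ so that
  $\Lel A\hook\eta=0$, then
  $d\eta=\vartheta\wedge(\Lel A\hook d\eta)
  =\vartheta\wedge(\Lel A\cdot\eta)$.
  Hence the connecting map of the long exact sequence is the action of
  $\Lel A$.
\end{proof}

For an ideal $\lk$ of codimension one in $\g$ we may take $\h=\g$.
Comparing dimensions gives the formula used in \cite{MS3,MS}:
\begin{equation}
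  \label{eq:codim-one}
  b_j(\g)=\dim H^j(\lk)^{\g}+\dim H^{j-1}(\lk)^{\g}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
  For a module $V$ of $\g/\lk=\ls\oplus\lm$, let $V_0$ be the set of
  vectors in $V^{\ls}$ that are killed by a power of each element of
  $\lm$.  Weyl's theorem gives $V=V^{\ls}\oplus\ls V$, and the Fitting
  decomposition for the nilpotent algebra $\lm$
  \cite[Chapter~II]{Jacobson} gives $V^{\ls}=V_0\oplus V_1$.  These are
  decompositions into submodules, and every homomorphism of modules
  respects them.  So $V\mapsto V_0$ is an exact functor.  By Engel's
  theorem, $V_0\ne0$ if and only if $V^{\g}\ne0$.

  Choose ideals $0=\lm_0\subset\dots\subset\lm_m=\lm$ with
  $\dim\lm_i=i$ and $[\lm,\lm_i]\subset\lm_{i-1}$.  Their preimages
  $\lk=\lk_0\subset\dots\subset\lk_m$ are ideals of $\g$, and
  $[\g,\lk_i]\subset\lk_{i-1}$.  Each $H^j(\lk_i)$ is a module of
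  $\g/\lk$.  Apply our functor to the sequence of
  Lemma~\ref{lem:Dixmier} for $\lk_{i-1}\subset\lk_i$.  We get
  \[
    0\to\operatorname{coker}
    \bigl(\Lel A|_{H^{j-1}(\lk_{i-1})_0}\bigr)
    \to H^j(\lk_i)_0\to
    \ker\bigl(\Lel A|_{H^j(\lk_{i-1})_0}\bigr)\to0 .
  \]
  As $\Lel A$ projects into $\lm$, it acts nilpotently on both spaces
  concerned.  A nilpotent operator on a non-zero space has non-zero
  kernel and non-zero cokernel.  So $H^j(\lk_i)_0$ vanishes if and only
  if $H^{j-1}(\lk_{i-1})_0$ and $H^j(\lk_{i-1})_0$ both do.  In other
  words $\Sigma_{\g}(\lk_i)=\Sigma_{\g}(\lk_{i-1})+\{0,1\}$, and by
  induction
  \[
    \Sigma_{\g}(\lk_m)=\Sigma_{\g}(\lk)+\{0,\dots,m\}.
  \]
  Finally, $\g/\lk_m\cong\ls$ is semi-simple.  For an ideal with
  semi-simple quotient, Hochschild and Serre \cite[Theorem~13]{HS}
  proved that
  $H^k(\g)\cong\bigoplus_{i+j=k}H^i(\ls)\otimes H^j(\lk_m)^{\g}$.
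  Hence $\Sigma(\g)=\Sigma(\ls)+\Sigma_{\g}(\lk_m)$.
\end{proof}

\subsection{Structure of (3,4)-trivial algebras}

A non-zero semi-simple algebra has $b_3\ne0$ \cite{CE}.  So
Theorem~\ref{thm:degrees}, applied to the radical, recovers the fact
\cite[Theorem~4.1]{MS3} that $b_3(\g)=0$ forces $\g$ to be solvable.
Corollary~\ref{cor:single} adds that $\g'$ then has codimension at most
two.  The extra hypotheses in \cite[Proposition~5.10]{MS} are therefore
not needed, and the description of $(3,4)$-trivial algebras can be
completed.

We will use one remark from linear algebra.  Suppose an Abelian algebra
$\la$ acts on $V$ with $V^{\la}=0$.  By Engel's theorem each weight of
$\la$ on $V\otimes\mathbb C$ is non-zero.  Any element of $\la$ outside
the finitely many kernels of these weights thus acts invertibly on $V$.

\begin{theorem}
  \label{thm:structure}
  For a non-zero Lie algebra $\g$ the following are equivalent.
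  \begin{enumerate}
  \item $\g$ is $(3,4)$-trivial.
  \item $\g$ is solvable, $\g'$ has codimension one or two, and
    $H^j(\g')^{\g}=0$ for $j=1,2,3,4$.
  \item $\g$ is either $\h$ or $\bR\Lel B\ltimes\h$, where
    $\h=\bR\Lel A\ltimes\lk$, the algebra $\lk$ is nilpotent, $\Lel A$
    is a derivation of $\lk$ acting invertibly on $H^j(\lk)$ for
    $j=1,2,3,4$, and $\Lel B$ is an arbitrary derivation of $\h$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Assume (i).  We have seen that $\g$ is solvable and that $b_1(\g)$ is
  $1$ or $2$.  Corollary~\ref{cor:single} gives $H^j(\g')^{\g}=0$ for
  $3-b_1(\g)\leqslant j\leqslant4$.  The only remaining case is $j=1$
  with $b_1(\g)=1$, and this follows from \eqref{eq:codim-one}.  So
  (ii) holds.

  Assume (ii).  Then $\lk=\g'$ is nilpotent.  The Abelian algebra
  $\g/\lk$ has no non-zero fixed vector in
  $\bigoplus_{j=1}^4H^j(\lk)$, so some $\Lel A\in\g\setminus\lk$ acts
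  invertibly on this space.  Now $\h=\bR\Lel A+\lk$ is an ideal of
  codimension at most one, which gives (iii).

  Assume (iii).  Equation \eqref{eq:codim-one} for $\lk\subset\h$ gives
  $b_2(\h)=b_3(\h)=b_4(\h)=0$.  If $\g\ne\h$, the same equation for
  $\h\subset\g$ gives $b_3(\g)=b_4(\g)=0$.
\end{proof}

\section{Closed four-forms}
\label{sec:four}

By Theorem~\ref{thm:all}, an $r$-Hamiltonian group may have
$b_r(\g)\ne0$, provided the classes of degree $r$ come from invariant
forms.  In even degrees such classes are of a restricted type.  For
compact groups this follows from Hopf's theorem \cite{Hopf} that the
cohomology is generated in odd degrees.  We adapt his idea of pulling
back by a group operation to an arbitrary Lie algebra.

\begin{lemma}
  \label{lem:Hopf}
  Let $\g$ be any Lie algebra and let $\gamma\in I^r(\g)$, with
  $r\geqslant2$ even.  Then $[\gamma]$ lies in
  $\sum_{i=1}^{r-1}H^i(\g)\wedge H^{r-i}(\g)$.
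\end{lemma}

\begin{proof}
  Regard $\gamma$ as a closed bi-invariant form on a group $G$ with Lie
  algebra $\g$.  The map $\mu\colon G\times G\to G$, $\mu(g,h)=gh^{-1}$,
  satisfies $\mu(ag,bh)=a\,\mu(g,h)\,b^{-1}$.  So $\mu^*\gamma$ is
  closed and left-invariant.  It defines an element
  $\tilde\gamma\in Z^r(\g\oplus\g)$, namely
  \[
    \tilde\gamma\bigl((\Lel X_1,\Lel Y_1),\dots,
    (\Lel X_r,\Lel Y_r)\bigr)
    =\gamma(\Lel X_1-\Lel Y_1,\dots,\Lel X_r-\Lel Y_r).
  \]
  By the K\"unneth formula we may write
  $[\tilde\gamma]=u\otimes1+1\otimes v+\sum_\ell u_\ell\otimes v_\ell$,
  where the classes $u_\ell$ and $v_\ell$ have positive degree.  Pull
  back by the three homomorphisms $\g\to\g\oplus\g$ that send $\Lel X$
  to $(\Lel X,0)$, to $(0,\Lel X)$ and to $(\Lel X,\Lel X)$.  This gives
  \[
    u=[\gamma],\qquad v=(-1)^r[\gamma],\qquad
    u+v+\sum_\ell u_\ell\wedge v_\ell=0 .
  \]
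  For $r$ even we conclude that
  $[\gamma]=-\frac12\sum_\ell u_\ell\wedge v_\ell$.
\end{proof}

We can now prove the main result.

\begin{theorem}
  \label{thm:four}
  For a non-trivial connected Lie group $G$ the following are
  equivalent.
  \begin{enumerate}
  \item Every action of $G$ preserving a closed four-form has a
    multi-moment map.
  \item $G$ is $(3,4)$-trivial.
  \item $\g$ is solvable, $\g'$ has codimension at most two, and
    $H^j(\g')^{\g}=0$ for $j=1,2,3,4$.
  \end{enumerate}
  When these hold, the multi-moment maps of any such action are in
  natural bijection with the bi-invariant four-forms on $G$.
\end{theorem}

\begin{proof}
  The equivalence of (ii) and (iii) is Theorem~\ref{thm:structure}.
  That (ii) implies (i) is the existence theorem of \cite{MS}, and is a
  case of Theorem~\ref{thm:all}.  The last statement follows from
  Proposition~\ref{prop:single}.

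  Assume (i).  By Theorem~\ref{thm:all} we have $b_3(\g)=0$, and each
  class in $H^4(\g)$ contains an invariant form.  Lemma~\ref{lem:Hopf}
  then gives
  \[
    H^4(\g)=H^2(\g)\wedge H^2(\g).
  \]
  Since $b_3(\g)=0$, the algebra $\g$ is solvable, so it has an ideal
  $\lk$ of codimension one.  Equation \eqref{eq:codim-one} with $j=3$
  shows that $H^2(\lk)^{\g}=0$.  The restriction map
  $H^2(\g)\to H^2(\lk)$ takes values in this space and so is zero.  By
  Lemma~\ref{lem:Dixmier}, every class in $H^2(\g)$ has a
  representative of the form $\vartheta\wedge\eta$, for one fixed
  one-form $\vartheta$.  The product of two such forms vanishes.  Hence
  $H^4(\g)=0$.
\end{proof}

Among forms of higher degree, this behaviour is peculiar to four-forms.

\begin{proposition}
  Every $r$-Hamiltonian group is $(r-1,r)$-trivial if and only if $r=2$
  or $r=4$.
\end{proposition}

\begin{proof}
  The case $r=4$ has just been treated.  If $G$ is $2$-Hamiltonian,
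  then $Z^1(\g)=0$.  The contractions of an invariant two-form are
  closed and hence zero, so $I^2(\g)=0$ and $b_2(\g)=0$.

  For $G$ compact and semi-simple, $I^r(\g)\to H^r(\g)$ is an
  isomorphism \cite{CE}.  It is thus enough to find such a group with
  $b_{r-1}(\g)=0\ne b_r(\g)$ for each $r\geqslant3$ other than $4$.
  Any such $r$ has one of the three forms below, with $j\geqslant0$.
  \[
    \begin{array}{lll}
      r & G & \sum_kb_k(\g)t^k\\ \hline
      3j+3 & SU(2)^{j+1} & (1+t^3)^{j+1}\\
      3j+5 & SU(3)\times SU(2)^j & (1+t^3)^{j+1}(1+t^5)\\
      3j+7 & Sp(2)\times SU(2)^j & (1+t^3)^{j+1}(1+t^7)
    \end{array}
  \]
  In each row $t^r$ occurs in the polynomial and $t^{r-1}$ does not.
\end{proof}

\begin{remark}
  We do not know whether solvable groups can replace the compact ones
  in this proof.  For $r=3$, Cornulier \cite{Cornulier} has constructed
  solvable algebras carrying invariant three-forms that are not exact.
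\end{remark}

\section{Uniqueness}
\label{sec:unique}

Suppose $G$ is $(r-1,r)$-trivial.  By Proposition~\ref{prop:single},
each action has exactly one multi-moment map with $\dP\nu=\Psi$.  This
is the map constructed in \cite[Theorem~3.5]{MS3} and
\cite[Theorem~3.14]{MS}.  Those theorems go on to assert that there is
no other multi-moment map.  However, a multi-moment map need only
satisfy $\dP\nu=\Psi$ up to the constant $\gamma_\nu\in I^r(\g)$, so
the assertion holds if and only if $I^r(\g)=0$.  This condition is met
by the two main families of examples in \cite{MS}, those built from
Abelian and from positively graded algebras.

\begin{proposition}
  Let $\g$ be $(r-1,r)$-trivial.  Suppose that $\g'$ is Abelian, or
  that for some $\Lel A\in\g$ all the eigenvalues of $\ad\Lel A$ on
  $\g'$ have positive real part.  Then $I^r(\g)=0$, so multi-moment
  maps are unique.
\end{proposition}

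\begin{proof}
  Put $\lk=\g'$, $\la=\g/\lk$ and $m=\dim\la$.
  Corollary~\ref{cor:single} gives $m\leqslant r-2$.  The module
  $\Lambda^r\g^*$ has a filtration with quotients
  $\Lambda^i\la^*\otimes\Lambda^{r-i}\lk^*$, $0\leqslant i\leqslant m$,
  and $\g$ acts trivially on $\la^*$.  So it suffices to find an
  element acting invertibly on $\Lambda^j\lk^*$ for
  $r-m\leqslant j\leqslant r$.  Under the second hypothesis $\Lel A$ is
  such an element.  Under the first, $\Lambda^j\lk^*=H^j(\lk)$ has no
  non-zero fixed vectors for these $j$, by Corollary~\ref{cor:single},
  and the remark before Theorem~\ref{thm:structure} applies.
\end{proof}

For other algebras uniqueness may fail.

\begin{theorem}
  \label{thm:non-unique}
  For each $r\geqslant3$ there is a solvable $(r-1,r)$-trivial Lie
  group all of whose actions preserving a closed $r$-form have
  infinitely many multi-moment maps.  For $r\geqslant4$ the smallest
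  dimension of such a group is $r+1$.
\end{theorem}

The proof consists of two examples.  In both, $\g$ has a unimodular
quotient of dimension $r$, and the volume form of this quotient pulls
back to a non-zero element of $I^r(\g)$.  We specify an algebra by
listing the differentials of a basis $e_1,e_2,\dots$ of $\g^*$.  For
instance, a fourth entry $2.14+23$ means $de_4=2e_{14}+e_{23}$, where
$e_{14}=e_1\wedge e_4$.  We put $\lk=\ker e_1$ and write $\Lel E_i$ for
the dual basis.  The \emph{weight} of a form on $\lk$ is its eigenvalue
under $\Lel E_1$, which will act diagonally.  Thus $H^*(\lk)^{\g}$ is
the cohomology of the forms of weight zero.

\begin{example}
  \label{ex:four}
  Let $r\geqslant4$ and $n=r-3$.  Define $\g$, of dimension $r+1$, by
  $de_1=0$ and
  \[
    de_2=ne_{12},\quad de_3=ne_{13},\quad de_4=2ne_{14}+e_{23},\quad
    de_i=-2e_{1i}\quad(5\leqslant i\leqslant r+1).
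  \]
  Then $\lk$ is the sum of the Heisenberg algebra and $\bR^n$.  The
  cohomology of the Heisenberg algebra has basis $1$; $e_2,e_3$;
  $e_{24},e_{34}$; $e_{234}$, of weights $0$, $n$, $3n$ and $4n$
  respectively.  The space $H^j(\bR^n)$ has weight $-2j$, for
  $0\leqslant j\leqslant n$.  So classes of weight zero occur only in
  degree $0$ and, if $n$ is even, in degree $1+n/2\leqslant r-3$.
  Hence $H^j(\lk)^{\g}=0$ for $j\geqslant r-2$, and $\g$ is
  $(r-1,r)$-trivial by \eqref{eq:codim-one}.

  The quotient of $\g$ by the ideal $\bR\Lel E_4$ has dimension $r$.
  It is unimodular, because $n+n-2n=0$.  Thus $I^r(\g)\ne0$.

  For $r=4$ this is the five-dimensional $(3,4)$-trivial algebra
  \[
    (0,12,13,2.14+23,-2.15).
  \]
  Its invariant form is $e_{1235}=-de_{145}$.  So one may add any
  multiple of the class of $e_{145}$ in $\Pg^*=\Lambda^3\g^*/B^3(\g)$
  to a multi-moment map and obtain another.
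\end{example}

\begin{example}
  \label{ex:three}
  For $r=3$ consider the eight-dimensional solvable algebra
  \[
    \g=(0,\,12,\,-13,\,23,\,3.15,\,-4.16,\,-17+34+56,\,4.18+25).
  \]
  The weights of $e_2,\dots,e_8$ are $1,-1,0,3,-4,-1,4$.  In degrees
  one, two and three the forms of weight zero on $\lk$ have bases
  \[
    e_4;\qquad e_{23},\ e_{27},\ e_{68};\qquad
    e_{234},\ e_{256},\ e_{247},\ e_{468}.
  \]
  The differential $d_0$ of $\lk$ satisfies
  \begin{gather*}
    d_0e_4=e_{23},\qquad d_0e_{27}=-e_{234}-e_{256},\qquad
    d_0e_{68}=-e_{256},\\
    d_0e_{247}=e_{2456},\qquad d_0e_{468}=e_{2368}-e_{2456}.
  \end{gather*}
  On these spaces, of dimensions $1$, $3$ and $4$, it therefore has
  ranks $1$, $2$ and $2$.  So $H^j(\lk)^{\g}=0$ for $j=1,2,3$, and $\g$
  is $(2,3)$-trivial by \eqref{eq:codim-one}.  The forms $e_1,e_2,e_3$
  define the unimodular quotient $(0,12,-13)$, so $e_{123}$ is a
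  non-zero element of $I^3(\g)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:non-unique}]
  By Theorem~\ref{thm:all}, groups with the Lie algebras of
  Examples~\ref{ex:four} and~\ref{ex:three} have the stated property.
  If $\dim\g\leqslant r$ and $b_r(\g)=0$, then $I^r(\g)=0$.  Indeed, a
  non-zero invariant form of top degree exists only when $\g$ is
  unimodular, and it is then not exact.  So the dimension $r+1$ of
  Example~\ref{ex:four} is least possible.
\end{proof}

\end{document}
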